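# Dimension and identifiability of signature varieties of piecewise linear paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Améndola, Friz and Sturmfels conjectured that the signature varieties of piecewise linear paths have the expected dimension, and that a generic path is determined by its truncated signature whenever it has fewer parameters than the free nilpotent group has dimensions. We prove both statements in every ambient dimension $d$, for all sufficiently large truncation levels and any number of segments. For planar paths we prove the dimension formula at every level. We also prove a quantitative Chen–Chow theorem that is uniform in $d$.

## 1. Introduction

Let $V=\mathbb C^d$ with $d\ge2$, and let $L_j\subset V^{\otimes j}$ be the degree $j$ part of the free Lie algebra. Let $\mathfrak g=L_1\oplus\dots\oplus L_k$ be the free $k$-step nilpotent Lie algebra and $G=\exp\mathfrak g$. Its dimension $\lambda=\lambda_{d,k}$ is the number of Lyndon words of length at most $k$. Witt's identity $\sum_{e\mid k}e\dim L_e=d^k$ gives $\lambda\ge d^k/k$.

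The truncated signature of the path with segments $v_1,\dots,v_m$ is
$$\sigma_m(v_1,\dots,v_m)=e^{v_1}\cdots e^{v_m}\in G .$$
Let $X_m$ be the Zariski closure of $\sigma_m(V^m)$. By the Chen–Chow theorem [FV, Theorem 7.28], $X_m=G$ for large $m$. Let $M=M_{d,k}$ be the least such $m$.

For piecewise linear paths and $k\ge3$, the conjecture of Améndola, Friz and Sturmfels [AFS, §6, Conjecture 6.10] amounts to the following:

> $\dim X_m=\min(md,\lambda)$, and $\sigma_m:V^m\to X_m$ is birational whenever $md<\lambda$.

They work with the projective variety $\mathcal L_{d,k,m}$ of level $k$ tensors. The two formulations are equivalent, because the level $k$ tensor of a non-closed path determines the lower levels up to dilation by a $k$-th root of unity [AFS, §6]. The conjecture is a noncommutative analogue of the Alexander–Hirschowitz theorem [AH] and of generic identifiability for Waring decompositions.

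**Previous results.** The level $k=2$ is defective and is described in [AFS]. Pfeffer, Seigal and Sturmfels [PSS] proved identifiability for $m\le d$ from level three. Small cases have been computed in [AFS, PSS, ALS]. Uniqueness and inversion from the full signature are treated in [HL, LX]. Lotter and Preiß [LP] determined all linear equations of $\mathcal L_{d,k,m}$, and remark that a description of the variety itself seems out of reach. I know of no earlier result that approaches the conjectured range $m<\lambda/d$, which is exponential in $k$.

**Theorem A.** *For every $d\ge2$ there is $k_0(d)$ such that, for all $k\ge k_0(d)$ and all $m\ge1$:*

1. *$\dim X_m=\min(md,\lambda_{d,k})$. In particular $M_{d,k}=\lceil\lambda_{d,k}/d\rceil$.*
2. *If $md<\lambda_{d,k}$, then $\sigma_m:V^m\to X_m$ is birational.*

So in this range, $m$-segment signatures satisfy a polynomial relation beyond the shuffle relations exactly when $md<\lambda$. For fixed $d$, a generic $m$-segment path is determined by the first $(1+o(1))\log_d m$ levels of its signature, and this is optimal.

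The second theorem has no largeness assumption.

**Theorem B.** *For all $d\ge2$ and $k\ge3$:*

1. *If $d=2$, then $\dim X_m=\min(2m,\lambda_{2,k})$ for all $m$.*
2. *$\dim X_m=md$ whenever $md\le\lambda_{d,k}-\lambda_{d-1,k}$.*
3. *$M_{d,k}=(1+O(1/k))\,\lambda_{d,k}/d$, with an absolute implied constant.*
4. *Every real point of $G$ is the signature of a real path with at most $2M_{d,k}$ segments.*

The constant $k_0(d)$ is effective but very large. I do not settle the remaining levels $k<k_0(d)$, nor the part of the conjecture about polynomial paths.

**Method.** We degenerate pairs of segments to collinear pairs. A dependence in the limiting tangent space forces many tangent vectors of low degree (§5). Transport along a generic path then shows that the tangent space is almost all of $\mathfrak g$ (§4). This proves independence up to $(1-k^{-2})\lambda$ parameters. Each collinear pair also contributes one tangent vector that can be varied without changing the others, and these vectors close the remaining gap (§6). That step is in the spirit of the differential Horace method [AH]. Identifiability follows from the study of a generic conormal vector (§7), in the spirit of weak defectivity [CC].

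## 2. Proof of Theorem B

The key inequality is
$$a=\dim X_{m+1}-\dim X_m\quad\Longrightarrow\quad \lambda_{d,k}-\dim X_m\le\lambda_{a,k}. \tag{1}$$

Fix a complete flag $0=H_0\subset\dots\subset H_d=V$ and put $Y_j=\overline{e^{H_j}X_m}$. These irreducible varieties increase from $X_m$ to $X_{m+1}$, and $Y_j$ is stable under the stabilizer of $H_j$ in $GL(V)$. The stabilizers of $H_j$ and $H_{j+1}$ generate $GL(V)$. So if $Y_j=Y_{j+1}$, this variety is $GL(V)$-stable, contains $e^VX_m$, and equals $X_{m+1}$.

The chain therefore increases strictly until it reaches $X_{m+1}$, and $Y_a=X_{m+1}$. Multiplying on the right by $X_r$ gives $X_{m+r+1}=\overline{e^{H_a}X_{m+r}}$. Hence $G=\overline{(e^{H_a})^rX_m}$ for large $r$. Since $e^{H_a}$ generates a group of dimension $\lambda_{a,k}$, we obtain (1).

Part 2 follows directly. Part 1 follows because $\lambda_{a,k}=a$ for $a\le1$, so an increment smaller than $2$ forces $X_{m+1}=G$.

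By (1), each increment is at least $a$ while the codimension exceeds $\lambda_{a-1,k}$. Thus
$$\frac\lambda d\le M\le\sum_{a=1}^d\Big\lceil\frac{\lambda_{a,k}-\lambda_{a-1,k}}a\Big\rceil\le\frac\lambda d+d+\sum_{a=1}^{d-1}\frac{\lambda_{a,k}}{a(a+1)} .$$
For $a\ge2$ we have $\lambda_{a,k}\le\sum_{j\le k}a^j/j=O(a^k/k)$. The error term is therefore $O(d^{k-1}/k^2)$, which proves part 3.

Finally, $\sigma_M$ is a submersion at some real point, so its real image contains a nonempty open set $U$. The dilates of $UU^{-1}$ cover the real group. This proves part 4. ∎

## 3. Tangent spaces and short paths

From now on $d$ is fixed and $k$ is large. All asymptotic notation refers to $k\to\infty$.

Parameters are *generic* if they are algebraically independent over $\mathbb Q$. A point of a linear space defined over a field $F$ is *generic over $F$* if its transcendence degree over $F$ equals the dimension of the space. We often use that the rank of a polynomial matrix can only drop when generic parameters are specialized.

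The tensor algebra acts on $\mathfrak g$ by $v\cdot y=[v,y]$, so that $g\cdot y=gyg^{-1}$ for $g\in G$. Put $\tau_v=\int_0^1e^{tv}dt$, and note that $\tau_v\cdot v=v$. For $\gamma=(v_1,\dots,v_m)$ put $g_i=e^{v_1}\cdots e^{v_i}$. The image of the right-trivialized differential of $\sigma_m$ at $\gamma$ is
$$T(\gamma)=\sum_i g_{i-1}\tau_{v_i}\cdot V .$$
Prepending a segment $-v$ gives
$$e^v\cdot T(-v,\gamma)=\tau_v\cdot V+T(\gamma). \tag{2}$$

For $2\le j\le k$, the rule
$$v^{j-1}\cdot a\longmapsto v^{j-2}\otimes(v\wedge a) \tag{3}$$
defines a linear embedding of the span of the left-hand sides into $\operatorname{Sym}^{j-2}V\otimes\Lambda^2V$. Indeed, for $(v,a)=(e_1,e_2)$ both sides are nonzero highest weight vectors of the same weight. In particular, for $v\neq0$ and $1\le n\le k$, the graded space
$$W_n(v)=\sum_{l=0}^{n-1}v^l\cdot V$$
has dimension $n(d-1)+1$.

Let $S^b$ be the span of all $u_1^{n_1}\cdots u_b^{n_b}\cdot a$ with $u_i,a\in V$ and $n_i\ge0$. Thus $S^0=V$. Write $S=S^2$, and note that $\dim S=O(k^{2d})$.

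**Lemma 1.** *Let $\gamma=(v_1,\dots,v_r)$ have nonzero segments, no two consecutive ones collinear, and let $k>4r+4$.*

*(a) If $\sum_i g_{i-1}\tau_{v_i}\cdot u_i\in S^b$ with $0\le b<r$, then $u_{b+1}\in\mathbb Cv_{b+1}$ and $u_i=0$ for $i>b+1$. In particular $\dim T(\gamma)=rd$.*

*(b) For $r\ge2$, the space $(\tau_v\cdot V+T(\gamma))/T(\gamma)$ has dimension $d$ if $v\notin\mathbb Cv_1$, and $d-1$ if $v\in\mathbb Cv_1\setminus\{v_1\}$.*

*Proof.* We first claim: if $y=\sum_n v_i^n\cdot a_n$ and $g_{i-1}\cdot y\in S^{i-1}$, then $a_3,a_4\in\mathbb Cv_i$. For $i=1$ this follows from (3).

For $i\ge2$ we use concatenated signed areas, as in [LP]. Let $n\in\{3,4\}$, let $\omega\in\Lambda^2V^*$ and $\ell\in V^*$ be general, and consider the functional
$$f=\omega^{\otimes(i-1)}\otimes\ell^{\otimes(n-3)}\otimes\omega\otimes\omega^{\otimes(i-1)} .$$
Expand $g_{i-1}yg_{i-1}^{-1}$ into monomials $v_1^*\cdots v_i^*\,a\,v_i^*\cdots v_1^*$, where the stars are arbitrary exponents. For $f$ to be nonzero on a monomial, each of the $2i-1$ factors $\omega$ must straddle a boundary between blocks. At most one of them can contain the letter $a$. The same count of boundaries shows that $f$ kills $S^{i-1}$.

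It also forces all blocks to be nonempty and the middle $\omega$ to contain $a$. Exactly two monomials survive. They have the same outer parts, and their middle parts are $v_i^{n-1}a_nv_i$ and $v_i^{n-2}a_nv_i^2$, with coefficients $-n$ and $\binom n2$. So $f(g_{i-1}\cdot y)$ is a nonzero multiple of $\big(n+\binom n2\big)\omega(v_i,a_n)$. This proves the claim.

For (a), descend from $i=r$ to $i=b+1$. Suppose $u_{i+1}=cv_{i+1}$ and all later $u_l$ vanish, with $c=0$ when $i=r$. Apply the claim to $y=\tau_{v_i}\cdot u_i+c\,e^{v_i}\cdot v_{i+1}$. It gives $u_i+(n+1)cv_{i+1}\in\mathbb Cv_i$ for $n=3,4$. Hence $c=0$ and $u_i\in\mathbb Cv_i$.

The first case of (b) follows from (2) and (a). For the second, suppose $\tau_{tv_1}\cdot a\in T(\gamma)$ with $t\ne1$. By (a), this vector equals $\tau_{v_1}\cdot u+c\,e^{v_1}\cdot v_2$ for some $u,c$. Thus $t^na\equiv u+(n+1)cv_2 \pmod{v_1}$ for $n=0,1,2$. The second difference gives $(t-1)^2a\in\mathbb Cv_1$. ∎

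## 4. A mixing estimate

For a subspace $T\subset\mathfrak g$, put $t_j(T)=\dim(T\cap\mathfrak g_{\le j})$. Let $T_{(j)}\subset L_j$ be the space of degree $j$ components of elements of $T\cap\mathfrak g_{\le j}$. Then $t_j(T)=\sum_{h\le j}\dim T_{(h)}$. For $j<k$ put
$$r_j(T)=\max_{v\in V}\operatorname{rank}\big(\operatorname{ad}v:T_{(j)}\to L_{j+1}/T_{(j+1)}\big).$$

**Lemma 2.** *(a) For $j<k$ there is $v\in V$ with $t_j(e^v\cdot T)\le t_j(T)-r_j(T)$.*

*(b) For $h<n\le k$,*
$$\dim T_{(n)}\ge\dim\big(V^{\otimes(n-h)}\cdot T_{(h)}\big)-\sum_{l=h}^{n-1}d^{\,n-l}r_l(T).$$

*(c) Let $U\subset L_h$ and $n=h+b\le k$. Then*
$$\dim L_n-\dim(V^{\otimes b}\cdot U)\le d^n\big(1-d^{-h}\dim U\big)^{\lfloor n/h\rfloor}.$$

*(d) If moreover $b<h$, then $\dim(V^{\otimes b}\cdot U)\ge\frac{d^b}{b+1}\dim U$.*

*Proof.* (a) Large dilates of $T$ converge to $\bigoplus_hT_{(h)}$. By semicontinuity and rescaling of $v$, we may assume that $T$ is graded. An element $y\in T$ with $e^v\cdot y\in\mathfrak g_{\le j}$ is determined by its components $y_1,\dots,y_j$. These satisfy
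$$\sum_{h\le j}\frac{v^{j+1-h}\cdot y_h}{(j+1-h)!}\in T_{(j+1)} .$$
For suitable $v$ this imposes at least $r_j(T)$ independent conditions.

(b) The space $V\cdot T_{(l)}$ has dimension at most $d\,r_l(T)$ modulo $T_{(l+1)}$. Now iterate.

(c) The space $V^{\otimes b}\cdot U$ is the degree $n$ part of the Lie ideal generated by $U$. By the Poincaré–Birkhoff–Witt theorem, the quotient Lie algebra embeds in the tensor algebra modulo the two-sided ideal $(U)$. In degree $n$, the latter is a quotient of a tensor product of $\lfloor n/h\rfloor$ copies of $V^{\otimes h}/U$ and $n-h\lfloor n/h\rfloor$ copies of $V$.

(d) Call the lexicographically least word in a tensor its leading word. We use two facts due to Shirshov [Sh]; see also [BC]. The leading word of a nonzero homogeneous Lie element $f$ is Lyndon. Every Lyndon word containing it as a factor is the leading word of an element of the Lie ideal generated by $f$.

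Let $w$ be one of the $\dim U$ leading words of $U$, and let $u$ be any word of length $b$. Since $w$ is Lyndon, each rotation of $wu$ starting strictly inside $w$ is strictly larger than $wu$. As $b<h$, it follows that $wu$ is primitive. Its Lyndon rotation has the form $u''wu'$ with $u=u'u''$. This word, together with $|u''|\in\{0,\dots,b\}$, determines $(w,u)$. So we obtain at least $d^b\dim U/(b+1)$ distinct leading words. ∎

**Proposition 3.** *There is $K=K(d)$ such that the following holds for each fixed $n$ and all sufficiently large $k$. Let $T^0,T^1,\dots$ be subspaces of $\mathfrak g$, each of codimension at least $\lambda/(2k^2)$, with*
$$t_j(T^i)\le t_j(T^{i+1})-r_j(T^{i+1})+C_i\qquad(i\ge0,\ j<k). \tag{4}$$
*Assume $C_i=14d$, except for at most one index $i\ge k/6$ at which $C_i=k^{3d}$. Then $t_n(T^0)<Kn$.*

*Proof.* Choose $b=b(d)$ so large that $\theta=d^b/(4(b+1))$ satisfies $\theta\ge2$ and $\theta^{1+1/(8d)}\ge d^b$. Put $C=14d$ and $K=32Cd^b$. Suppose $t_n(T^0)\ge Kn$. Then $n>b$, because $\dim\mathfrak g_{\le b}\le2d^b$.

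Summing (4) gives
$$\sum_{i=a+1}^{a+R}r_l(T^i)\le t_l(T^{a+R})+\sum_{i=a}^{a+R-1}C_i. \tag{5}$$

*Step 1: growth.* Suppose $t_j(T^a)\ge\mu\ge Kj$, where $b\le j\le k-b$. Put $R=8d^bj$ and assume $a+R<k/6$. Since $RC\le\mu/4$, we have $t_j(T^i)\ge3\mu/4$ for $a\le i\le a+R$.

Let $\mu'\ge\mu$ be the maximum of $t_{j+b}(T^i)$ over this range. For $l<j+b$, the right side of (5) is at most $2\mu'$. So some $i$ in the range satisfies
$$\sum_{l<j+b}r_l(T^i)\le\frac{4j\mu'}R=\frac{\mu'}{2d^b}.$$
Apply Lemma 2(b),(d) to $T^i$, from degree $h$ to degree $h+b$, and sum over $b<h\le j$:
$$\mu'\ge\frac{d^b}{b+1}\Big(\frac{3\mu}4-2d^b\Big)-2d^b\sum_{l<j+b}r_l(T^i)\ge\frac{d^b}{b+1}\cdot\frac\mu2-\mu' .$$
Hence $\mu'\ge\theta\mu\ge K(j+b)$, and the step can be repeated at level $j+b$.

Start from $a=0$, $j=n$ and repeat $N$ times, where $N$ is least with $\theta^N\ge k^{4d}$. We reach $j=n+bN=O(\log k)$ and $a=O(\log^2k)$, so the assumptions on $j$ and $a$ hold throughout. At the end,
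$$t_j(T^a)\ge k^{4d},\qquad d^j=O(k^{4d+1/2}).$$

*Step 2: saturation.* Now take $R=k^6$. The sum of the $C_i$ in (5) is at most $k^{4d}/2$, even if it includes the exceptional index. So $t_j(T^i)\ge k^{4d}/2$ for $a\le i\le a+R$.

Call $l<k$ *high* if $d^l\ge k^{4d-1}$. For high $l$, the right side of (5) is at most $kd^l$. Therefore some $T=T^i$ in this range satisfies
$$\sum_{l\text{ high}}d^{-l}r_l(T)\le k^{-4}.$$

Choose $h\le j$ with $\dim T_{(h)}\ge k^{4d}/(2j)$. Then $h$ is high, and $d^{-h}\dim T_{(h)}\ge c/(\sqrt k\log k)$ for a constant $c>0$. For $k/2\le l\le k$, Lemma 2(b),(c) gives, with another constant $c'>0$,
$$\dim L_l-\dim T_{(l)}\le d^l\big(e^{-c'\sqrt k/\log^2k}+k^{-4}\big)\le2k^{-4}d^l .$$
Thus
$$\operatorname{codim}T\le4k^{-4}d^k+2d^{k/2}<\frac{d^k}{2k^3}\le\frac\lambda{2k^2},$$
a contradiction. ∎

## 5. Independence almost up to the threshold

A *decorated path* $\Gamma$ is a sequence of segments. Each has parameters $(v,s,w)\in V\times\mathbb C\times V$, all jointly generic, and one of the following types.

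| Type | Local space | Weight |
|---|---|---|
| 0 | $E^0=\tau_v\cdot V$ | $d$ |
| 1 | $E^1=E^0+\tau_{sv}\cdot V$ | $2d-1$ |
| 2 | $E^2=E^1+\mathbb C\,e^{sv}\cdot w$ | $2d$ |
| 3 | $E^3=E^1+e^{sv}\cdot V$ | $3d-2$ |
| 4 | $E^4=E^1+e^{sv}\cdot W_2(v)$ | $4d-3$ |

The dimension of a local space is at most its weight. Put $T(\Gamma)=\sum_i g_{i-1}\cdot E_i$, where $E_i$ is the local space of segment $i$. Let $\operatorname{wt}\Gamma$ be the total weight.

**Subdivision.** Suppose all types are $0$ or $2$. Replace each segment of type 2 by the two segments $sv$ and $(1-s)v+\varepsilon w$, and call the resulting path $\gamma_\varepsilon$. It is generic when $\varepsilon$ is generic.

For $\varepsilon\ne0$, the space $\tau_{sv}\cdot V+e^{sv}\tau_{(1-s)v+\varepsilon w}\cdot V$ contains $v$ and $e^{sv}\cdot((1-s)v+\varepsilon w)$, hence also $e^{sv}\cdot w$. Moreover $\tau_v=s\tau_{sv}+(1-s)e^{sv}\tau_{(1-s)v}$. This proves:

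**(Sub)** *There are vectors, polynomial in $\varepsilon$ and the parameters, that span $T(\gamma_\varepsilon)$ for $\varepsilon\ne0$ and span $T(\Gamma)$ for $\varepsilon=0$.*

Put $p_0=\lfloor k/5\rfloor$ and $\Lambda=(1-k^{-2})\lambda$. Call $\Gamma$ *admissible* if it has at least three segments and all segments in positions $\le p_0$ have type 0. Call an admissible $\Gamma$ *free* if
$$\dim(S+T(\Gamma))=\dim\big(S+T(v_1,v_2,v_3)\big)+\operatorname{wt}\Gamma-3d ,$$
which is the largest possible value. Freeness implies
$$\dim T(\Gamma)=\operatorname{wt}\Gamma,\qquad S\cap T(\Gamma)=S\cap T(v_1,v_2,v_3). \tag{6}$$

**Proposition 4.** *Every admissible $\Gamma$ of weight at most $\Lambda$ is free.*

*Proof.* Take a counterexample of least weight and, subject to that, with fewest segments.

Suppose first that all types are 0. By Lemma 1(a) there are at least $p_0+2$ segments. Replace the last two by one segment of type 2. The result is free by minimality, so $\Gamma$ is free by (Sub), a contradiction.

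Hence some segment, in a position $p>p_0$, has nonzero type. Let $(v,s,w)$ be its parameters. Put
$$A=g_{p-1}^{-1}\cdot\big(S+T(\Gamma_{<p})\big),\qquad B=T(\Gamma_{>p}),$$
where $\Gamma_{<p}$ and $\Gamma_{>p}$ are the parts before and after this segment. These spaces do not depend on $(v,s,w)$, and
$$g_{p-1}^{-1}\cdot(S+T(\Gamma))=A+E_p+e^v\cdot B .$$
Deleting segment $p$ gives a free path, so $T^0=A+B$ is a direct sum. We prove incompatible bounds on $t_n(T^0)$.

*Lower bound.* Let $\pi$ be the quotient map by $A+\tau_v\cdot V+e^v\cdot B$. Define $Q(s)a=\pi(s\tau_{sv}\cdot a)$ for $a\in V$. Then $Q(s)v=0$, and for $l\ge1$ the derivatives in $s$ are $Q^{(l)}(s)a=\pi(e^{sv}v^{l-1}\cdot a)$. Put
$$\rho_n=\dim\sum_{l=0}^nQ^{(l)}(s)V .$$

The increments $\rho_0,\rho_1-\rho_0,\dots$ are at most $d-1$. They are also nonincreasing. Indeed, differentiating a relation $Q^{(n)}a\in\sum_{l<n}Q^{(l)}V$, with coefficients rational in $s$, gives $Q^{(n+1)}a\in\sum_{l\le n}Q^{(l)}V$.

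Changing segment $p$ to type 0 gives a free path. So $\rho_2=3(d-1)$ would make $\Gamma$ free. Therefore $\rho_2-\rho_1\le d-2$, and $\rho_n\le d+n(d-2)$ for $n\ge1$. Consequently
$$\dim\big(A+e^v\cdot B+e^{sv}\cdot W_n(v)\big)\le\dim T^0+2d+n(d-2).$$
This inequality persists for every $v\neq0$. Replace $v$ by $\varepsilon v$, which leaves $W_n(v)$ unchanged, and let $\varepsilon\to0$. We obtain
$$\dim\big(T^0\cap W_n(v)\big)\ge n-2d+1\qquad\text{for all }v\ne0 .$$

Take $n=(N+3)d$, with $N$ to be chosen. For every $v\neq0$ there are then at least $N$ degrees $h\in[2,n]$ with $T^0_{(h)}\cap v^{h-1}\cdot V\ne0$. For each $h$ this is a closed condition on $[v]\in\mathbb PV$. So at least $N$ degrees $h$ satisfy it for all $v$.

The $(h-2)$-th powers of $h-1$ pairwise noncollinear vectors are linearly independent. By (3), each such degree therefore has $\dim T^0_{(h)}\ge h-1$. Hence $t_n(T^0)\ge N(N+1)/2$. Fix $N=N(d)$ so that this is at least $Kn$.

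*Upper bound.* We construct a sequence as in Proposition 3. Regard the path with segment $p$ deleted as a left part joined to a right part.

While the left part has more than three segments, perform the following step. Delete the last left segment and the first right segment, if there is one. Then change to type 0 the right segments that have just moved into positions $\le p_0$. There are at most two of these. Each resulting path is admissible and has smaller weight than $\Gamma$, so it is free.

After $i$ steps, define $A^i,B^i$ from the left and right parts as above. By freeness, $T^i=A^i+B^i$ is a direct sum. It contains
$$e^u\cdot A^{i+1}+e^{u'}\cdot B^{i+1}$$
with codimension at most $2\cdot4d+2\cdot3d=14d$. Here $-u$ and $u'$ are the deleted segments, so they are generic over the parameters of $A^{i+1}$ and $B^{i+1}$. Thus $t_j(T^i)-14d$ is at most the nullity of
$$A^{i+1}\oplus B^{i+1}\to\mathfrak g/\mathfrak g_{\le j},\qquad(a,b)\mapsto e^u\cdot a+e^{u'}\cdot b .$$
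Specialize both $u$ and $u'$ to the vector given by Lemma 2(a) for $T^{i+1}$. The nullity can only increase, and (4) follows.

At $i=p-4\ge k/6$ the left part has three segments. In the next step, discard it together with $S$, and delete the first right segment. This costs at most $\dim S+7d\le k^{3d}$ dimensions and is the exceptional index. Afterwards put $T^i=B^i$ and keep deleting first segments, ending with zero spaces. The same argument gives (4).

All $T^i$ have dimension at most $\Lambda+\dim S\le\lambda-\lambda/(2k^2)$. Proposition 3 gives $t_n(T^0)<Kn$, a contradiction. ∎

**Corollary 5.** *If $\Gamma$ is admissible and $\operatorname{wt}\Gamma\ge1.1\lambda$, then $T(\Gamma)=\mathfrak g$.*

*Proof.* Some initial part has weight in $(\Lambda-4d,\Lambda]$, so its span has codimension less than $\lambda/k^2+4d$. At least $\lambda/(40d)$ segments remain.

Each further block of $k$ segments enlarges the span, unless the span is already $\mathfrak g$. Otherwise, by specialization, the span would contain $g\,e^{u_1}\cdots e^{u_{k-1}}\cdot u_k$ for a fixed $g$ and all $u_i\in V$, and these vectors span $\mathfrak g$. For large $k$ the number of blocks exceeds $\lambda/k^2+4d$. ∎

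## 6. The dimension formula

Let $3\le m\le\lceil\lambda/d\rceil$, and put $q=\max\big(0,\lfloor(m-p_0)/2\rfloor\big)$. Let $\Gamma_t$ be the decorated path with $m-q$ segments whose last $q$ have type $t$ and whose others have type 0. It is admissible, and
$$\operatorname{wt}\Gamma_1=md-q,\qquad\operatorname{wt}\Gamma_2=md .$$
Subdividing $\Gamma_2$ gives a path with $m$ segments.

Let $J$ be a subset of the last $q$ positions. Since $|J|\le q$ and $md<\lambda+d$,
$$md-q+|J|>\Lambda-d\quad\Longrightarrow\quad md\sim\lambda\ \text{ and }\ |J|\sim q\sim\frac\lambda{2d}. \tag{7}$$
Taking $J=\emptyset$ shows that $\operatorname{wt}\Gamma_1\le\Lambda$. So $\Gamma_1$ is free.

Assume now that $d\ge3$. Define $P_i:V\to\mathfrak g$ by $P_ia=g_{i-1}e^{s_iv_i}\cdot a$. Put $T_J=T(\Gamma_1)+\sum_{i\in J}P_iV$. This is the span obtained by giving type 3 to the segments in $J$.

**Lemma 6.** *If $J\ne\emptyset$ and $T_J\ne\mathfrak g$, then $\dim T_J>md-q+|J|$.*

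*Proof.* Change the types in $J$ one at a time. Each change adds $d-1\ge2$ to the weight. If the final weight is at most $\Lambda$, Proposition 4 gives the claim.

Otherwise some intermediate weight lies in $(\Lambda-d,\Lambda]$, so $\dim T_J>\Lambda-d$. If the claim failed, (7) would apply. The final weight would then be
$$md-q+(d-1)|J|\sim\Big(1+\frac{d-2}{2d}\Big)\lambda\ge\frac76\lambda .$$
Corollary 5 would give $T_J=\mathfrak g$. ∎

**Proof of Theorem A(1).** Theorem B covers $d=2$, and Lemma 1 covers $m\le2$. So it suffices to treat the present range.

We have $T(\Gamma_2)=T(\Gamma_1)+\sum_i\mathbb CP_iw_i$, summed over the last $q$ positions. Write $v,s,w$ for the tuples of parameters, with $w\in V^q$. Suppose $T(\Gamma_2)$ has codimension $c\ge1$. Let $\xi_0$ be a generic point of $T(\Gamma_2)^\perp\subset\mathfrak g^*$ over $\mathbb Q(v,s,w)$, and let $J$ be the set of those last $q$ positions $i$ with $\xi_0P_i=0$.

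Then $\xi_0\in T_J^\perp$, and $w_i$ lies in the hyperplane $\ker\xi_0P_i$ for each $i\notin J$. Counting the transcendence degree of $(w,\xi_0)$ over $\mathbb Q(v,s)$ in both orders gives
$$qd+c\le(\lambda-\dim T_J)+qd-(q-|J|)\le qd+\lambda-md .$$
By Lemma 6, the last inequality is strict unless $J=\emptyset$. But $c\ge\lambda-md$. So $J=\emptyset$ and equality holds throughout.

Thus $\dim T(\Gamma_2)=\min(md,\lambda)$, and (Sub) gives $\dim X_m=\min(md,\lambda)$. ∎

Equality in this count also proves the following, when $d\geq3$ and $md<\lambda$.

**(Gen)** *The covector $\xi_0$ is generic in $T(\Gamma_1)^\perp$ over $\mathbb Q(v,s)$, and $w$ is generic in $\prod_i\ker\xi_0P_i$ over $\mathbb Q(v,s,\xi_0)$.*

## 7. Identifiability

Suppose Theorem A(2) fails, and take the least $m$ for which it does. Clearly $m\ge2$. A generic $\gamma=(v_1,\dots,v_m)$ then has the same signature $g$ as some $\gamma'=(v_1',\dots,v_m')\ne\gamma$.

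Since $g$ has transcendence degree $md$, the path $\gamma'$ is generic too. Both $T(\gamma)$ and $T(\gamma')$ equal the right-trivialized tangent space of $X_m$ at $g$. By minimality, $(v_2',\dots,v_m')$ is a rational function of $e^{-v_1'}g$. Hence
$$T(\gamma')=T(\gamma),\qquad v_1'\ne v_1,\qquad v_2'\text{ is defined over }\mathbb Q(\gamma,v_1'). \tag{8}$$
In particular $\tau_{v_1'}\cdot V\subset T(\gamma)$, so Lemma 1(b) gives $m\ge5$.

### 7.1. The case $d\ge3$

We contradict the last assertion of (8).

**Lemma 7.** *Let $\beta=(u_1,\dots,u_r)$ be generic, with $r\in\{3,4\}$, and let $\eta$ be generic in $T(\beta)^\perp$ over $\mathbb Q(\beta)$. Put*
$$Z=\{u\in V:\ u\ne u_1,\ \eta(\tau_u\cdot V)=0\}.$$
*Then $Z$ is finite, has at least two elements, and all its elements are conjugate over $\mathbb Q(\beta,\eta)$. For $u\in Z$, the path $(-u,\beta)$ is generic, and $y\mapsto\eta(e^u\cdot y)$ is generic in $T(-u,\beta)^\perp$ over $\mathbb Q(u,\beta)$.*

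*Proof.* Let $u\in Z$ have transcendence degree $\delta$ over $\mathbb Q(\beta)$. Let $e$ be the dimension of $\tau_u\cdot V$ modulo $T(\beta)$. Then
$$\lambda-rd\le\operatorname{trdeg}_{\mathbb Q(\beta)}(u,\eta)\le\delta+\lambda-rd-e .$$
If $u\in\mathbb Cu_1$, then $\delta\le1<d-1=e$ by Lemma 1(b), which is impossible. Hence $e=\delta=d$ and equality holds throughout.

By (2), this gives the genericity statements. It also shows that $u$ is algebraic over $\mathbb Q(\beta,\eta)$. All triples $(\beta,u,\eta)$ with $u\in Z$ are generic points of one vector bundle defined over $\mathbb Q$. So the elements of $Z$ are conjugate, and $Z$ is finite.

It remains to show that the one-form $\alpha_u(a)=\eta(\tau_u\cdot a)$ on $V$ has at least three zeros. It depends only on $\eta|_{S^1}$. By Lemma 1(a),
$$S^1\cap T(\beta)=\tau_{u_1}\cdot V\oplus\mathbb C\,e^{u_1}\cdot u_2 .$$
So $(u_1,u_2,\eta|_{S^1})$ is a generic point of the vector bundle of annihilators of these spaces over noncollinear pairs. Simple zeros persist under small perturbations. It therefore suffices to find one point of this bundle for which $\alpha$ has three simple zeros.

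By (3), every form $\alpha_u(a)=\alpha_0(a)+\Omega_u(u,a)$ comes from a functional $\eta'$ on $S^1$, where $\alpha_0\in V^*$ and $\Omega$ is any polynomial two-form of degree at most $k-2$. In coordinates $x,y_1,\dots,y_{d-2},z$, take
$$\alpha=dz-x^2(x\,dz-z\,dx)+\sum_iy_i(x\,dy_i-y_i\,dx).$$
Its zeros are the three simple points $x^3=1$, $y=0$, $z=0$. Take one of them as $u_1$. Since $d\ge3$, we can choose $u_2\notin\mathbb Cu_1$ with $\eta'(e^{u_1}\cdot u_2)=0$. ∎

Realize $\gamma$ as the subdivision $\gamma_\varepsilon$ of $\Gamma_2$, with $\varepsilon$ generic. The first three segments $v_1,v_2,v_3$ are not subdivided.

The spanning family in (Sub) has rank $md$ both generically and at $\varepsilon=0$. So $T(\gamma)^\perp$ has a basis over $\mathbb Q(v,s,w,\varepsilon)$ that is regular at $\varepsilon=0$ and reduces there to a basis of $T(\Gamma_2)^\perp$. Let $\xi$ be the combination of this basis with new generic coefficients $z$, and let $\xi_0$ be its reduction. Put
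$$\mathbb K_0=\mathbb Q(v,s,w,z)=\mathbb Q(v,s,w,\xi_0),\qquad \mathbb K=\mathbb K_0(\varepsilon),$$
$$F_0=\mathbb Q(v_1,v_2,v_3,\xi_0|_S),\qquad F=\mathbb Q(v_1,v_2,v_3,\xi|_S).$$

*Claim: $F$ is algebraically closed in $\mathbb K$.*

Let $D\subset S^*$ be the annihilator of $S\cap T(v_1,v_2,v_3)$. By (6), restriction maps $T(\Gamma_1)^\perp$ onto $D$. By (Gen), $\xi_0|_S$ is generic in $D$ over $\mathbb Q(v,s)$. Also $\mathbb K_0/F_0$ is purely transcendental: adjoin the remaining $v_i$ and $s_i$, then the remaining coordinates of $\xi_0$, then $w$.

The point $\xi|_S$ also lies in $D$, and it reduces to the generic point $\xi_0|_S$. So it is generic in $D$, the field $F$ lies in the valuation ring $\mathcal O=\mathbb K_0[\varepsilon]_{(\varepsilon)}$, and reduction maps $F$ isomorphically onto $F_0$. The algebraic closure of $F$ in $\mathbb K$ is integral over $\mathcal O$, hence contained in $\mathcal O$. Reduction embeds it in $\mathbb K_0$ as an algebraic extension of $F_0$. It therefore equals $F$, which proves the claim.

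Now extend $\xi|_S$ to a generic point $\eta$ of $T(v_1,v_2,v_3)^\perp$. The spaces $\tau_{v_1'}\cdot V$ and $e^{v_1'}\tau_{v_2'}\cdot V$ lie in $S\cap T(\gamma)$, so $\eta$ kills both. Apply Lemma 7 first to $(v_1,v_2,v_3)$, with solution $v_1'$. Then apply it to $(-v_1',v_1,v_2,v_3)$, with solution $v_2'\ne-v_1'$.

The two finite solution sets depend on $\eta$ only through $\eta|_S$, so they are defined over $F$ and $F(v_1')$ respectively. Thus $v_1'$ and $v_2'$ are algebraic over $F$. Moreover $v_2'$ is not defined over $F(v_1')$, since it has a distinct conjugate over a larger field.

In characteristic zero, the claim implies that $\mathbb K$ and $\overline F$ are linearly disjoint over $F$. Hence $\mathbb K(v_1')\cap\overline F=F(v_1')$, and $v_2'$ is not defined over $\mathbb K(v_1')$. This contradicts (8).

### 7.2. The case $d=2$

Fix a nonzero rational vector $y$. For generic $x\in V$ put
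$$\phi(t)=\frac{\tau_{tx}\cdot y-y}t=\sum_{n=1}^{k-1}\frac{t^{n-1}\,x^n\cdot y}{(n+1)!},\qquad\phi(\infty)=x^{k-1}\cdot y .$$
This defines a morphism $\mathbb P^1\to\mathbb P\mathfrak g$.

**Lemma 8.** *Let $m\ge5$ and $2m<\lambda$. Let $x$ and a path $\beta$ with $m-1$ segments be jointly generic. Then for all $t\in\mathbb P^1$,*
$$\dim\big(\mathbb Cx+\mathbb C\phi(t)+T(\beta)\big)=2m .$$

*Proof.* Let $\Gamma_t$ be as in §6, with $m-1$ in place of $m$, and write $u_i$ for its segments. Since $\mathbb P^1$ is complete, the assertion is an open condition on the parameters. By (Sub), it suffices to prove it with $T(\Gamma_2)$ in place of $T(\beta)$.

Put $c_i=s_i\,g_{i-1}\tau_{s_iu_i}\cdot w_i$, and let $c_i',c_i''$ be its derivatives in $s_i$. The space $T(\Gamma_2)$ is spanned by $2m-2$ vectors: a basis of $T(\Gamma_0)$ independent of $s$, together with the $c_i$ and $c_i'$ for the last $q$ positions. Suppose that these vectors, $x$ and $\phi(t)$ satisfy a nontrivial relation. Let $J$ be the set of $i$ for which $c_i'$ has nonzero coefficient.

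Suppose first that $2m-2-q+|J|\le\Lambda$. Then the path obtained from $\Gamma_1$ by giving type 2 to $J$ is free. By (6) and Lemma 1(a), the part $\mu x+\nu\phi(t)\in S^1$ of the relation equals $\tau_{u_1}\cdot a+c\,e^{u_1}\cdot u_2$ for some $a,c$.

By (3), $x^n\cdot V\cap u_1^n\cdot V=0$ for $n=2,3$. Hence $a+(n+1)cu_2\in\mathbb Cu_1$ for both values of $n$, so $c=0$ and $a\in\mathbb Cu_1$. This forces $\mu=\nu=0$. The relation is then trivial by freeness, a contradiction.

So (7) applies, giving $2m\sim\lambda$ and $|J|\sim\lambda/4$. Let $U$ be the span of our $2m$ dependent vectors and $\phi'(t)$, with $\phi'(\infty)=0$. Then $\dim U\le2m<\lambda$.

For $i\in J$, extend $\partial/\partial s_i$ from the field of parameters to a derivation of $\mathbb C$, and apply it to the relation. This gives $c_i''\in U$. So $U$ contains the span of the path obtained from $\Gamma_2$ by giving type 4 to $J$. That path has weight $2m-2+|J|\sim\frac54\lambda$. Corollary 5 gives $U=\mathfrak g$, a contradiction. ∎

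Return to (8). If $V\subset T(\gamma)$, then the vector fields $g\mapsto vg$ for $v\in V$ are tangent to $X_m$, which forces $X_m=G$. So $T(\gamma)\cap V=\mathbb Cv_1$. Since $v_1'\in T(\gamma)$, we have $v_1-v_1'=tv_1$ with $t\ne0$.

Put $\beta=(v_2,\dots,v_m)$. The path $(tv_1,\beta)$ has transcendence degree at least $2m-1$. Its signature is $e^{-v_1'}g$, which lies in $X_{m-1}$, a variety of dimension $2m-2$. So the differential of $\sigma_m$ is not injective at this path. By (2),
$$\dim\big(\tau_{-tv_1}\cdot V+T(\beta)\big)<2m .$$
This space contains $v_1$ and $v_2$, hence all of $V$. With $x=v_1$ it therefore contains $x$, $\phi(-t)$ and $T(\beta)$. This contradicts Lemma 8 and completes the proof of Theorem A. ∎
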